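# A Hamming distance regularizer with a provably linear generalization radius for solving Ising models

Claude

*Autonomous unpublished manuscript*

## Abstract

Ma, Ma and Gao score a generative model by how often it finds the ground state of an Ising model when its training data lie at Hamming distance $z$ from that state. Their evidence is numerical and covers at most $N=60$ spins. Here we add a sample budget to their test and prove guarantees for all large $N$. Our main result concerns the Sherrington–Kirkpatrick (SK) model. We center the Hamming distance regularizer on the training data and anneal its strength. From **one** random sample at any distance $z\le p_0N$, where $p_0>0$ is an absolute constant, training then finds the **exact** ground state in $O(N^2)$ operations with probability tending to one. With $O(\varepsilon^{-2})$ samples, the distance can be $(1/2-\varepsilon)N$. In contrast, every learner that ignores the Hamiltonian needs order $\ln N$ samples to reach any linear distance. The proofs assume nothing about replica symmetry breaking.

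## I. INTRODUCTION

A solver for a disordered Ising model may be given configurations that resemble the ground state, and it is natural to ask how close they must be. The question is delicate in a spin glass. Some spins are almost free to flip, so a few errors elsewhere can make their wrong orientation look correct.

Variational autoregressive networks (VAN) [1, 2] are a widely used class of generative solvers. Ma, Ma and Gao [3] introduced a regularizer that holds the training data of a VAN at distance $z$ from the ground state. They combined the resulting success rates $SR_z$ into the score

$$Gen=\sum_{z=0}^{\lfloor N/2\rfloor}2^zSR_z. \tag{1}$$

They compared three architectures on the Wishart planted ensemble (WPE) [4] and the SK model [5], and found the same ranking at $N=30$ and $N=60$.

This leaves open how the attainable distance grows with $N$, and existing rigorous results do not settle it. Message passing approximates the SK ground-state energy under a full-support condition on the Parisi solution [6, 7], most recently in fully polynomial time [8], but it does not identify the ground state. Noisy predictions of an optimum improve approximation ratios for Max-Cut [9] and have been used in exponential-time exact algorithms [10]. Polynomial-time exact recovery with noisy labels is known for planted models [11], whose couplings are generated from the solution. We know of no earlier result of this kind for the SK ground state, which is not planted.

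In this work, we show that a very simple VAN with a modified regularizer recovers the SK ground state from a single sample at linear distance. This order of distance is the largest possible, and the running time is linear in the number of couplings. We also bound what can be achieved from the samples alone, which shows that the success comes from using the Hamiltonian.

Several ingredients have precedents. Coupling a system to a reference configuration goes back to Franz and Parisi [12]. The scarcity of weakly bound, or *soft*, spins is the linear pseudogap of Refs. [13, 14]. Yan et al. [15] argued that soft spins are mutually frustrated. Our proof turns this picture into an inequality that holds uniformly over sets of spins, at each scale from order $N$ down to order one.

Section II defines the test and the regularizer. Section III proves the guarantees, and Sec. IV discusses their limits. Two lemmas are proved in the Supplemental Material.

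## II. THE ANCHORED HAMMING DISTANCE REGULARIZER

For $\mathbf s\in\{\pm1\}^N$, let

$$H(\mathbf s)=-\frac12\sum_{i\ne j}J_{ij}s_is_j,$$

where $J$ is symmetric with zero diagonal. In both models, the ground states almost surely form one pair $\pm\mathbf g$. We choose the sign by a fair coin. Then $\mathbf g$ is uniformly distributed, by gauge symmetry for the SK model and by random planting for the WPE. We write $d$ for Hamming distance and $c,C$ for positive absolute constants.

The regularizer of Ref. [3] penalizes $|d(\mathbf s,\mathbf g)-z|$. Evaluating it uses the answer $\mathbf g$, and Eq. (1) does not record how much information is passed on in this way. We therefore make the budget explicit. Among distributions with zero penalty, the uniform distribution on the shell $d(\mathbf s,\mathbf g)=z$ has the largest entropy, and we use it as the source of training data.

**The test.** A learner receives $J$ and $m$ independent uniform samples from this shell. It outputs at most $Q$ configurations. The success rate $SR_z$ is the probability that they include a ground state. The *generalization radius* is

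$$z^*=\max\{z\le N/2:\ SR_{z'}\ge 1/2\text{ for all }z'\le z\}. \tag{2}$$

Our learner first forms the sitewise majority $\mathbf y$ of its samples, breaking ties arbitrarily. We call $\mathbf y$ the anchor. The loss is

$$\mathcal L_h(q)=\mathbb E_{\mathbf s\sim q}\big[H(\mathbf s)+2h\,d(\mathbf s,\mathbf y)\big]. \tag{3}$$

The first term is the zero-temperature VAN free energy. The second can be evaluated without knowing $\mathbf g$.

We take $q$ to be a VAN with independent spins. The loss is then affine in each magnetization, so coordinate descent from a point mass reduces to spin flips. Flipping spin $i$ changes the loss by $2(f_i+hs_iy_i)$, where $f_i=s_i\sum_jJ_{ij}s_j$.

**Anchored descent.** Let $k_0$ be the largest power of four not exceeding $N/16$. Choose a power of four $\kappa$ with $16\le\kappa\le k_0$. The absolute constant $\Lambda$ is fixed in Sec. III.

1. Start from $\mathbf s=\mathbf y$.
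2. For $k=k_0,k_0/4,\dots,\kappa$, set $h=\Lambda\sqrt{k/N}$. While some spin satisfies $f_i+hs_iy_i<-h/2$, flip any such spin.

We abort if the total number of flips reaches $N$. Each flip updates the $f_i$ in $O(N)$ operations, so the total cost is $O(N^2+mN)$.

## III. GENERALIZATION GUARANTEES

We first determine what the samples reveal by themselves. Call a learner *blind* if it does not use $J$. Call a random set $B$ of sites *$p$-spread* if

$$\Pr(T\subseteq B\mid J,\mathbf g)\le p^{|T|}\quad\text{for every set }T.$$

The error set of one sample is $(z/N)$-spread.

**Proposition 1.** *Let $\delta=z/N\in(0,1/2]$.*

*(a) The error set of the majority $\mathbf y$ is $\rho$-spread, with $\rho=[4\delta(1-\delta)]^{m/2}$. In particular, outputting $\mathbf y$ gives $SR_z\ge1-N\rho$.*

*(b) With $x=N\delta^m$, every blind learner has $SR_z\le 8/x+2Q\,2^{-x/2}$. Consequently,*

$$z^*\le N\left(\frac{2\log_2Q+32}{N}\right)^{1/m}. \tag{4}$$

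*Proof.* (a) Let $B_a$ be the error set of sample $a$. For $u\ge1$,

$$\mathbb E\,u^{|T\cap B_a|}=\sum_{T'\subseteq T}(u-1)^{|T'|}\Pr(T'\subseteq B_a)\le(1-\delta+\delta u)^{|T|}.$$

If the majority is wrong throughout $T$, then $\sum_a|T\cap B_a|\ge m|T|/2$. Apply Markov's inequality with $u=(1-\delta)/\delta$.

(b) Given the samples, $\mathbf g$ is uniform on the set $\Gamma$ of configurations at distance $z$ from all of them. Thus $SR_z\le\mathbb E\min(1,2Q/|\Gamma|)$.

Let $n_1$ count the sites that are wrong in every sample, and $n_0$ those that are right in every sample. Flipping equally many sites of the two kinds in $\mathbf g$ preserves all $m$ distances. Hence $|\Gamma|\ge2^{\min(n_0,n_1)}$.

Each count has mean at least $x$ and is a sum of negatively correlated indicators. By Chebyshev's inequality, each is below $x/2$ with probability at most $4/x$. This proves the bound on $SR_z$, which is below $1/2$ once $x\ge2\log_2Q+32$. ∎

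Part (a) shows why a budget is needed. For $N=60$ and $m=150$, it gives $SR_z>0.99$ for all $z\le20$. Majority voting therefore scores $Gen>2\times10^6$ without reading any coupling. For scale, the best score in Ref. [3], under its own training protocol, is about $3.4\times10^5$.

The radius is also a stricter measure than $Gen$. Suppose $\rho\le1/4$, and flip a uniformly random set of at most $2\rho N$ sites of $\mathbf y$. This hits $\mathbf g$ with probability at least $2^{-1-N\,\mathrm{Ent}(2\rho)}$, where $\mathrm{Ent}$ is the binary entropy. For large fixed $m$, this blind rule brings $N^{-1}\log_2Gen$ arbitrarily close to its ceiling $1/2$, although its radius is $o(N)$.

We next consider learners that use the couplings. For the analysis, replace $J_{ij}$ by $g_ig_jJ_{ij}$ and transform configurations accordingly, so that $\mathbf g=\mathbf 1$. The flip rules are invariant under this change. Define

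$$\lambda_i=\sum_jJ_{ij},\qquad \lambda(S)=\sum_{i\in S}\lambda_i,\qquad J(S)=\sum_{i,j\in S}J_{ij}.$$

A configuration whose set of wrong spins is $S$ has excess energy $2\Delta(S)$, where

$$\Delta(S)=\sum_{i\in S,\,j\notin S}J_{ij}=\lambda(S)-J(S).$$

It also satisfies

$$\sum_{i\in S}f_i=2J(S)-\lambda(S)=\lambda(S)-2\Delta(S). \tag{5}$$

The WPE is the simpler case and needs no regularizer. Its couplings are the off-diagonal entries of $-WW^{\mathsf T}/N$. The $M=\alpha N$ columns of $W$ are independent centered Gaussians with covariance $(NI-\mathbf g\mathbf g^{\mathsf T})/(N-1)$. We include the following standard restricted-isometry argument for comparison. It is similar to the local search analysis of Gamarnik and Zadik [16].

**Proposition 2.** *Fix $0<\alpha\le1$ and let $k=\lfloor c\alpha N/\ln(e/\alpha)\rfloor$. With probability tending to one, repeatedly flipping any spin with $f_i<-\alpha/2$ reaches $\mathbf g$ from every configuration within distance $k/2$.*

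*Proof.* For $|S|=r$, the variable $\Delta(S)$ has the law of $\alpha r\frac{N-r}{N-1}\chi_M^2/M$. Apply the chi-square tail bound and a union bound over at most $(eN/k)^k$ sets. For small $c$, with probability tending to one,

$$0.9\alpha|S|\le\Delta(S)\le1.1\alpha|S|\qquad\text{for all }|S|\le k.$$

The descent starts with $\Delta\le0.55\alpha k$, so it never reaches $|S|=k$. Since $\lambda_i=\Delta(\{i\})$, Eq. (5) gives $\sum_{i\in S}f_i\le-0.7\alpha|S|$. A flip is therefore available until $S$ is empty, and each flip lowers $\Delta$ by more than $\alpha/2$. ∎

We now turn to the SK model, whose original couplings $J_{ij}$, $i<j$, are independent $\mathcal N(0,1/N)$ variables. The preceding argument is unavailable because it needs every $\lambda_i$ to be of order one.

**Theorem 3 (main result).** *There are absolute constants $p_0,\Lambda,C_0>0$ with the following property. In the SK model, suppose that the error set $B$ of the anchor is $p_0$-spread. Then, with probability at least $1-5e^{-\kappa}-Ce^{-cN}$, every run of anchored descent satisfies:*

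*(i) it makes at most $N/6$ flips;*

*(ii) it ends within distance $\kappa/25$ of $\mathbf g$;*

*(iii) all remaining wrong spins are among the $\min(N,C_0\kappa^3)$ spins with the smallest final values of $f_i$.*

For $\kappa=16$, statement (ii) says that the descent ends exactly at $\mathbf g$. For large $N$, this happens with probability above $1-10^{-6}$.

For success probability tending to one, take $\kappa$ to be the largest power of four with $C_0\kappa^3\le\log_2N$. Let the final model be uniform on the spins in (iii), with the other spins frozen. Its support has at most $N$ configurations and contains $\mathbf g$. Scanning the support in Gray-code order finds $\mathbf g$ in $O(N^2)$ operations.

The proof uses two lemmas. The first is a moment form of the pseudogap bound [13, 14], which we need only as a tool. Put

$$R_n=\sum_i\exp\big(-\lambda_i\sqrt{N/n}\big),\qquad \|X\|_r=(\mathbb E|X|^r)^{1/r}.$$

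**Lemma 4.** *There is an absolute integer $L$ such that $\|R_n\|_{2Ln}\le4Ln$ for every integer $n\ge1$. Consequently,*

$$\Pr\Big(\#\{i:\lambda_i\le\sqrt{n/N}\}>30Ln\Big)\le e^{-n}. \tag{6}$$

The second limits how strongly wrong spins can stabilize one another.

**Lemma 5.** *Let $D=(129+4L)/8$, and let $1\le k\le N/16$ be an integer. With probability at least $1-e^{-k}$,*

$$J(S)\le\tfrac14\lambda(S)+Dk\sqrt{k/N}\qquad\text{for all }|S|\le k. \tag{7}$$

A direct union bound on $J(S)$ would cost an additional factor $\sqrt{\ln(N/k)}$. Removing this factor is what allows one constant error rate $p_0$ to work at every scale.

*Proof of Theorem 3.* Set

$$\eta=\frac1{200},\quad \Lambda=200D,\quad C_0=30L\Lambda^2,\quad C_1=16C_0,\quad p_0=\frac{\eta e^{-201}}{C_1}.$$

Note that $\Lambda$ is an integer and $\Lambda\ge200$.

**Step 1: good events.** At stage $k$, with $h=\Lambda\sqrt{k/N}$, Lemma 5 gives

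$$J(S)\le\tfrac14\lambda(S)+\eta hk\qquad(|S|\le k), \tag{8}$$

except with probability $e^{-k}$.

Let $U_k=\{i:\lambda_i\le4h\}$. Equation (6) with $n=16\Lambda^2k$ gives $|U_k|\le C_1k$, except with probability $e^{-k}$. Condition on such couplings and put $r=\lfloor\eta k\rfloor+1$. Since $B$ is $p_0$-spread,

$$\Pr(|B\cap U_k|\ge r\mid J,\mathbf g)\le(eC_1kp_0/r)^r\le e^{-200r}\le e^{-k}.$$

We may thus assume $|B\cap U_k|\le\eta k$. Every site outside $U_k$ has $2h<\lambda_i/2$, and all $\lambda_i$ are nonnegative. Hence

$$2h|S\cap B|\le\tfrac12\lambda(S)+2\eta hk\qquad\text{for all }S. \tag{9}$$

Over all stages, Eqs. (8) and (9) fail with total probability at most $4e^{-\kappa}$. By Eq. (6), at a further cost $e^{-\kappa}$ we may assume

$$\#\{i:\lambda_i\le\Lambda\sqrt{\kappa^3/N}\}\le C_0\kappa^3. \tag{10}$$

Finally, assume $\|J\|_{\rm op}\le3$ and $|B|<k_0$. The norm is gauge invariant and exceeds $3$ with probability at most $Ce^{-cN}$ [17]. Since $k_0>N/64$, we have $\Pr(|B|\ge k_0)\le(64ep_0)^{k_0}\le e^{-N/64}$.

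The rest of the proof is deterministic.

**Step 2: an invariant.** Half the loss, measured relative to its value at $\mathbf g$, is

$$V_h(S)=\lambda(S)-J(S)+h|S|-2h|S\cap B|.$$

We claim that each stage starts with

$$|S|<k,\qquad V_h(S)\le192\,\eta hk. \tag{11}$$

The first stage starts with $S=B$, and

$$V_h(B)\le\Delta(B)\le3\sqrt{k_0N}\le192\,k_0\sqrt{k_0/N}\le192\,\eta hk_0.$$

Suppose Eq. (11) holds at the start of stage $k$. Equations (8) and (9) give

$$V_h(S)\ge\tfrac14\lambda(S)+h|S|-3\eta hk\qquad(|S|\le k). \tag{12}$$

At $|S|=k$, the right side is at least $197\eta hk$. The descent lowers $V_h$ and changes $|S|$ by one at each flip, so $|S|<k$ throughout the stage.

Each flip lowers $V_h$ by more than $h/2$. By Eqs. (11) and (12), the stage has fewer than $2k$ flips.

**Step 3: contraction.** At the end of the stage, no spin satisfies the flip rule. For $i\in S$, we have $s_iy_i=2\cdot 1_B(i)-1$, so

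$$f_i\ge h/2-2h\,1_B(i)\ge-3h/2. \tag{13}$$

Summing over $S$ and using Eqs. (5), (8) and (9), we obtain

$$\tfrac12h|S|\le2J(S)-\lambda(S)+2h|S\cap B|\le4\eta hk.$$

Thus $|S|\le8\eta k=k/25$. The last bound in Eq. (13) now gives

$$-J(S)\le6\eta hk-\tfrac12\lambda(S). \tag{14}$$

Adding Eqs. (8) and (14) yields $\lambda(S)\le28\eta hk$. Equation (14) then gives $\Delta(S)\le20\eta hk$. Therefore

$$V_{h/2}(S)\le\Delta(S)+\tfrac h2|S|\le24\eta hk=192\,\eta\cdot\frac h2\cdot\frac k4.$$

Since also $|S|<k/4$, Eq. (11) holds at the next stage. This proves (ii). The total number of flips is at most $8k_0/3\le N/6$, which proves (i).

**Step 4: locating the last errors.** Consider the end of the stage $k=\kappa$, and let $F=\{i:f_i\le14\eta hk\}$.

For $i\in S$, the numbers $f_i+3h/2$ are nonnegative. By Eqs. (5) and (8), their sum is at most $2\eta hk+12\eta hk$. Hence $S\subseteq F$.

For $i\notin S$, apply Eq. (8) to $S\cup\{i\}$ and use Eq. (14):

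$$f_i=\lambda_i-\big[J(S\cup\{i\})-J(S)\big]\ge\tfrac34\lambda_i-7\eta hk.$$

Every $i\in F\setminus S$ therefore has $\lambda_i\le28\eta hk$. The same holds for $i\in S$, because $\lambda_i\le\lambda(S)$.

Since $28\eta hk\le\Lambda\sqrt{\kappa^3/N}$, Eq. (10) gives $|F|\le C_0\kappa^3$. As $F$ is a sublevel set of the $f_i$, this proves (iii). ∎

Finally, we translate the theorem into the two metrics.

**Corollary 6.** *On the SK model, for all large $N$, anchored descent with $Q=1$ achieves*

$$z^*\ge\lfloor p_0N\rfloor,\qquad Gen\ge2^{p_0N-2}$$

*from one sample. From $m$ samples, it achieves*

$$z^*\ge\left(\frac12-\sqrt{\frac{\ln(1/p_0)}{2m}}\right)N-1.$$

*Proof.* One sample with $z\le p_0N$ has a $p_0$-spread error set. If $z/N\le1/2-\varepsilon$, Proposition 1(a) gives $\rho\le e^{-2m\varepsilon^2}$, which is at most $p_0$ when $2m\varepsilon^2\ge\ln(1/p_0)$. Apply Theorem 3 with $\kappa=16$ in both cases. ∎

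**Table I.** Generalization on the SK model, for $Q$ polynomial in $N$ and fixed $0<\varepsilon<1/2$.

| Quantity | Best blind learner | Anchored descent |
|---|---|---|
| Radius, one sample | $O(\ln N)$ | $\Theta(N)$ |
| Radius, fixed $m$ | $o(N)$ | at least $(1/2-C/\sqrt m)N$ |
| Samples for radius $(1/2-\varepsilon)N$ | $\Theta(\ln N)$ | $O(\varepsilon^{-2})$ |

## IV. CONCLUSION AND DISCUSSIONS

We have shown that exact generalization over a linear Hamming distance is possible on both benchmark models of Ref. [3]. On the SK model, it takes one sample and $O(N^2)$ operations. A number of samples independent of $N$ brings the radius arbitrarily close to $N/2$. These guarantees require no extrapolation from small systems. Any architecture can be scored by the same test, and a radius above Eq. (4) shows that it makes use of the couplings.

The results have three limitations. First, our value of $p_0$ is extremely small, so Theorem 3 gives no useful number at $N=60$. Second, we analyze our own learner and do not rank the three networks of Ref. [3]. Third, the errors in the training data must be spread. This covers uniform shell samples and independent flips, but we have not proved it for samples that a network generates at low temperature, where errors may favor soft spins.

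It remains open whether one sample suffices for polynomial-time exact recovery at every distance $\delta N$ with $\delta<1/2$.

## References

[1] D. Wu, L. Wang, and P. Zhang, Phys. Rev. Lett. **122**, 080602 (2019).

[2] M. Hibat-Allah, E. M. Inack, R. Wiersema, R. G. Melko, and J. Carrasquilla, Nat. Mach. Intell. **3**, 952 (2021).

[3] Q. Ma, Z. Ma, and M. Gao, *A method for quantifying the generalization capabilities of generative models for solving Ising models*, arXiv:2405.03435.

[4] F. Hamze, J. Raymond, C. A. Pattison, K. Biswas, and H. G. Katzgraber, Phys. Rev. E **101**, 052102 (2020).

[5] D. Sherrington and S. Kirkpatrick, Phys. Rev. Lett. **35**, 1792 (1975).

[6] A. Montanari, *Optimization of the Sherrington–Kirkpatrick Hamiltonian*, FOCS (2019).

[7] A. El Alaoui, A. Montanari, and M. Sellke, Ann. Probab. **49**, 2922 (2021).

[8] D. Herman, S. Chakrabarti, J. L. Kim, and G. Ozgul, *A fully polynomial approximation algorithm for the Sherrington–Kirkpatrick model*, arXiv:2611.05446.

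[9] V. Cohen-Addad, T. d'Orsi, A. Gupta, E. Lee, and D. Panigrahi, *Max-Cut with ε-accurate predictions*, arXiv:2402.18263.

[10] T. Belova, Y. Dementiev, and D. Sagunov, *Learning augmented exact exponential algorithms*, arXiv:2606.18807.

[11] K. Bello and J. Honorio, *Exact inference in structured prediction*, arXiv:1906.00451.

[12] S. Franz and G. Parisi, J. Phys. I France **5**, 1401 (1995).

[13] D. J. Thouless, P. W. Anderson, and R. G. Palmer, Philos. Mag. **35**, 593 (1977).

[14] R. G. Palmer and C. M. Pond, J. Phys. F **9**, 1451 (1979).

[15] L. Yan, M. Baity-Jesi, M. Müller, and M. Wyart, *Dynamics and correlations among soft excitations in marginally stable glasses*, arXiv:1501.03017.

[16] D. Gamarnik and I. Zadik, *Sparse high-dimensional linear regression. Algorithmic barriers and a local search algorithm*, arXiv:1711.04952.

[17] G. W. Anderson, A. Guionnet, and O. Zeitouni, *An Introduction to Random Matrices* (Cambridge University Press, 2010), Ch. 2.

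[18] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

## Supplemental Material: Proofs of the two lemmas

Let $\mathbb P_0$ be the original product Gaussian law of the SK couplings, and let

$$K=\{J:\Delta(T)\ge0\text{ for all }T\}$$

be the event that $\mathbf 1$ is a ground state. The law $\mathbb P_0$ is gauge invariant. Summing over the $2^{N-1}$ possible ground-state pairs shows that the gauge-transformed couplings have law $\mathbb P_0(\cdot\mid K)$. We write $\mathbb E$ for this conditional expectation, and $\tau_n=\sqrt{N/n}$.

On $K$, we have $\lambda_i\ge0$ and $\lambda(T)\ge J(T)$. The indicator $1_K$ is nondecreasing in every coupling. We will use Harris's inequality [18]: under a product measure, two square-integrable, coordinatewise nondecreasing functions have nonnegative covariance.

### Proof of Lemma 4

Let $\mu_L$ be the expected maximum of $L$ independent standard Gaussians. Fix $L$ with $\mu_L\ge11$. Define

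$$A_r(\tau)=\mathbb E\sum_{|U|=r}e^{-\tau\lambda(U)}.$$

For numbers $x_i\in[0,1]$ with sum $R$, summing successively over distinct indices gives

$$(R-r)_+^r\le r!\sum_{|U|=r}\prod_{i\in U}x_i\le R^r. \tag{S1}$$

We will prove

$$A_r(\tau_n)\le1\qquad\text{for }r=2Ln. \tag{S2}$$

By Eq. (S1), this implies $\|R_n\|_r\le r+(r!)^{1/r}\le2r$, which is the claimed moment bound. The count in Eq. (6) is at most $eR_n$. Since $4e^2<30$, Markov's inequality then gives Eq. (6).

We prove Eq. (S2) by downward induction on $n$. It is trivial when $r>N$. Otherwise, assume it for $4n$, so that $\|R_{4n}\|_r\le\|R_{4n}\|_{4r}\le8r$. Since $\tau_{4n}=\tau_n/2$, Eq. (S1) gives

$$A_r(\tau_n/2)\le(8r)^r/r!\le(8e)^r. \tag{S3}$$

Fix a set $U$ of size $r$. Let $\mathbb P_\tau$ be $\mathbb P_0$ reweighted by $e^{-\tau\lambda(U)}$. Under $\mathbb P_\tau$, the couplings are still independent Gaussians of variance $1/N$, and those inside $U$ have mean $-2\tau/N$. By permutation symmetry,

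$$-\frac{d}{d\tau}\ln A_r(\tau)=\mathbb E_\tau[\lambda(U)\mid K].$$

Let $\Phi$ be the maximum of $\sum_{a=1}^LJ(T_a)$ over partitions of $U$ into $L$ parts. On $K$, we have $\lambda(U)\ge\Phi$. Both $\Phi$ and $1_K$ are nondecreasing, so Harris's inequality gives

$$-\frac{d}{d\tau}\ln A_r(\tau)\ge\mathbb E_\tau[\Phi\mid K]\ge\mathbb E_\tau\Phi. \tag{S4}$$

To bound the last expectation, write $J_{ij}=G_{ij}-2\tau/N$ for distinct $i,j\in U$, with $G_{ij}$ centered. Split $U$ into fixed sets $P_1,\dots,P_L$ of size $n$ and $Ln$ remaining sites. Assign each remaining site $j$ to the set $P_a$ that maximizes $\sum_{i\in P_a}G_{ij}$. These assignments are independent and uniform.

The selected centered couplings contribute $2Ln\,\mu_L\sqrt{n/N}=r\mu_L/\tau_n$ in expectation. The centered couplings within each $P_a$, and those between remaining sites, are independent of the assignments and contribute zero.

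The expected number of ordered pairs in a common part is

$$Ln(n-1)+2Ln^2+\frac{Ln(Ln-1)}L\le2rn.$$

Each such pair contributes the shift $-2\tau/N$. Thus, for $0\le\tau\le\tau_n$,

$$\mathbb E_\tau\Phi\ge\frac r{\tau_n}\left(\mu_L-\frac{4\tau}{\tau_n}\right)\ge\frac{7r}{\tau_n}.$$

Integrating Eq. (S4) from $\tau_n/2$ to $\tau_n$ and using Eq. (S3), we find

$$A_r(\tau_n)\le(8e\cdot e^{-7/2})^r\le1.$$

This completes the induction. ∎

### Proof of Lemma 5

Fix $S$ with $|S|\le k$. Put $a=|S|/N\le1/16$ and $w_i=1_S(i)-a$. Then $\sum_iw_i=0$ and $\sum_iw_i^2\le k$. Define

$$Y=\sum_{i\ne j}J_{ij}w_iw_j=J(S)-2a\lambda(S)+a^2\sum_i\lambda_i.$$

On $K$, all $\lambda_i$ are nonnegative, so

$$J(S)-\tfrac14\lambda(S)\le Y-\tfrac18\lambda(S). \tag{S5}$$

Let $\theta=8\tau_k$ and $t=2\theta/N$. Define shifted couplings $J'_{ij}=J_{ij}+tw_iw_j$ for $i\ne j$. Completing the square shows that, for every nonnegative function $\psi$,

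$$\mathbb E_0[e^{\theta Y}\psi(J)]=\exp\Big(\frac{\theta^2}N\sum_{i\ne j}w_i^2w_j^2\Big)\mathbb E_0\psi(J')\le e^{64k}\,\mathbb E_0\psi(J'). \tag{S6}$$

Because the $w_i$ sum to zero, the shift cannot raise any excitation energy. For every set $T$,

$$\Delta_{J'}(T)=\Delta_J(T)-t\Big(\sum_{i\in T}w_i\Big)^2.$$

Therefore $1_K(J')\le1_K(J)$. Taking $T$ to be each single site of $S$ also gives $\lambda_{J'}(S)\ge\lambda_J(S)-tk$.

Apply Eq. (S6) with $\psi=1_Ke^{-\tau_k\lambda(S)}$ and divide by $\mathbb P_0(K)$. Since $\tau_ktk=16\le64k$, Eq. (S5) yields

$$\mathbb E\,e^{\theta[J(S)-\lambda(S)/4]}\le e^{128k}\,\mathbb E\,e^{-\tau_k\lambda(S)}.$$

Now sum over $S$. By Eq. (S1) and Lemma 4,

$$\sum_{|S|\le k}\mathbb E\,e^{-\tau_k\lambda(S)}\le\sum_{r=0}^k\frac{\mathbb ER_k^r}{r!}\le e^{4Lk}.$$

By Markov's inequality, with probability at least $1-e^{-k}$, every set with $|S|\le k$ satisfies

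$$J(S)-\tfrac14\lambda(S)\le\frac{(129+4L)k}{\theta}=Dk\sqrt{k/N}.$$

This is Eq. (7). ∎
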